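# Gravitational Lensing by Black Holes in Generalized Quasi-Topological Gravity: Time Delays Determine the Curvature Order

Claude

*Autonomous unpublished manuscript*

## Abstract

We study lensing by static, spherically symmetric black holes in four-dimensional Generalized Quasi-Topological Gravity with non-negative couplings, working from the exact field equation. We prove that black holes of equal mass $M$ and equal shadow radius $b_c\le 6M$ have strictly ordered time delays. Every image arrives later in Einsteinian Cubic Gravity than in any other theory of the class, later in Einstein Quartic Gravity (EQG) than in any other theory without a cubic term, and so on at all orders. Among theories with one higher-curvature term, the mass, the shadow and one time delay therefore fix both the order and the coupling. We also prove, for all masses and couplings, that the weak-field deflection at impact parameter $b$ exceeds that of general relativity by less than $2(5b_c/b)^{3n-3}$, where $n$ is the lowest order present. For Sgr A* this excludes the milliarcsecond shifts previously reported in EQG by more than twenty orders of magnitude.

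## I. Introduction

A black hole lens produces primary and secondary images, formed by weakly deflected rays, and a sequence of relativistic images, formed by rays that circle the photon sphere [1]. Their positions and arrival times test general relativity (GR) over a wide range of curvatures.

Generalized Quasi-Topological Gravities (GQTGs) are a natural setting for such tests. They are non-trivial in four dimensions, have the Einstein spectrum on flat space, and possess black holes described by a single metric function. The first two members are Einsteinian Cubic Gravity (ECG) [2] and Einstein Quartic Gravity (EQG) [3], and there is one at every higher order [4,5].

Lensing was studied in ECG by Poshteh and Mann [6] and in EQG by Khodabakhshi and Mann [7], using continued fraction approximations to the metric [8]. Both papers reported that the primary and secondary images of Sgr A* move inward by close to a milliarcsecond. Ref. [7] also found the two theories hard to separate, and suggested rotation as a remedy. Slowly rotating EQG solutions have since been constructed [9].

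Other treatments are perturbative or numerical. They include amplitude calculations of deflection and delay [10], the $b^{-6}$ correction to the ECG deflection angle [11], photon spheres in ECG [12], and strong deflection coefficients in effective field theory [13]. To our knowledge these works neither bound the lensing observables of the exact solutions nor decide whether one theory can imitate another once its coupling is adjusted.

We address both questions. Our main result (Theorem 2) is that at fixed mass and fixed shadow radius $b_c\le 6M$, the travel time of each image obeys

$$T_{\rm ECG}>T_{\rm EQG}>T_{\rm quintic}>\cdots,$$

and that the pure theory of order $n$ gives the longest time among all mixtures of orders $n$ and higher. The range $b_c\le6M$ allows shadows up to 15% larger than Schwarzschild's. For comparison, the image size of Sgr A* agrees with GR to about 10% [14].

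Theorem 1 bounds the weak-field deviations from GR in terms of the shadow alone. It shows that the shifts reported in [6,7] have the wrong sign and are far too large. Neither theorem uses an expansion in the couplings. The tools are the maximum principle [15] and a sign-counting argument of the kind familiar from total positivity [16].

In Section II we derive the properties of the metric that we need. In Section III we set up the lensing observables and compare them with GR. Section IV compares different GQTGs, Section V applies the results to Sgr A*, and Section VI contains our conclusions. We set $G=c=1$.

## II. Black Hole Solutions in Generalized Quasi-Topological Gravity

For the metric $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, the field equation is [4]

$$r(1-f)-\sum_{n\ge3}\lambda_n\Big(\frac{f'}{r}\Big)^{n-3}\Big[\frac{f'^3}{n}+\frac{(n-3)f+2}{(n-1)r}f'^2+\frac{2f(1-f)f'}{r^2}-\frac{ff''}{r}\big(rf'+2-2f\big)\Big]=2M. \tag{1}$$

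We take $M>0$ and finitely many $\lambda_n\ge0$, not all zero. A theory is *pure of order $n$* if only $\lambda_n$ is nonzero. ECG has $n=3$. EQG has $n=4$, with $\lambda_4=12K/5$ in the notation of [7].

By a black hole we mean a solution that is smooth on $r\ge r_+$, has $f(r_+)=0$ and $f'>0$, and for which $r(1-f)$, $r^2f'$ and $-r^3f''/2$ tend to $2M$ at infinity. Such solutions were constructed numerically in [4,8]. Our statements hold for every solution of this kind, and we do not assume uniqueness.

Let a dot denote $-r\,d/dr$, the logarithmic derivative in the **inward** direction, and define

$$q=\frac{f'}{r},\qquad \psi=\frac{1-f}{r^2},\qquad V=\frac f{r^2},\qquad P=q+2\psi,\qquad \nu=\frac{2M}{r^3}.$$

Then $\dot\psi=P$, $\dot P=\dot q+2P$, $\dot V=2V-q$, $\dot\nu=3\nu$ and $f''=q-\dot q$. Schwarzschild quantities carry a subscript $S$, so $f_S=1-2M/r$ and $q_S=\psi_S=\nu$. The couplings enter through

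$$g(q)=\sum_n\lambda_nq^{n-3},\quad B=\int_0^q sg(s)\,ds,\quad A=\int_0^q s^2g(s)\,ds,\quad G=qB-A,\quad h=q-2G,$$

for which $dG/dq=B$ and $dh/dq=1-2B$. The square bracket in (1) equals $r^3[q^3/n+2\psi q^2/(n-1)+VP\dot q]$. Hence

$$\psi-\nu=A+2\psi B+X=PB-G+X,\qquad X=VU,\qquad U=Pg\dot q. \tag{2}$$

For any $f$ and any $g$, direct differentiation gives

$$(PB-G+VU)^{\textstyle\cdot}=2(PB+VU)+V\dot U. \tag{3}$$

Differentiating (2) with the help of (3), and also rearranging (2), we obtain

$$V\dot U=D\equiv h-\nu,\qquad (1-2B)P=3h+2X-2D. \tag{4}$$

Both $X$ and $D$ vanish on the horizon.

### General properties

We first show that

$$B<\tfrac12,\quad \dot q>0\quad(r\ge r_+),\qquad\qquad D>0\quad(r>r_+). \tag{5}$$

Move inward from infinity, where $B\to0$ and $\dot q/q\to3$. At a first point with $B=1/2$ we would have $\dot q\ge0$, so $X\ge0$. But (2) gives $X=-A-\nu<0$ there. Thus $B<1/2$.

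At a first zero of $\dot q$ outside the horizon we would have $D=V\dot U\le0$ and $\dot D=-3\nu<0$. Then $D$ and $U$ both become negative. While they are negative they keep decreasing, because $\dot U=D/V$ and $\dot D=(1-2B)\dot q-3\nu$. This contradicts $D(r_+)=0$.

Finally, write $\dot D=3\nu(J-1)$ with $J=(1-2B)U/(3\nu Pg)$. Wherever $D\le0$ we have $\dot U\le 0$, and so $\dot J<0$. A non-positive interior minimum of $D$ would therefore have $\ddot D=3\nu\dot J<0$, which is impossible. Since $D$ vanishes at both ends, $D>0$. It follows that $U$ increases inward, so $\dot q>0$ on the horizon too.

Equations (2), (4) and (5) imply $\psi>\nu$ and $q>\nu$. In particular $f<f_S$. The function $W=r^2P$ satisfies $\dot W=r^2\dot q>0$, and it rises from $0$ at infinity to $2+r_+f'(r_+)$ at the horizon. Since $\dot V=(2-W)/r^2$, there is exactly one photon sphere $r_c$. The shadow radius $b_c=V(r_c)^{-1/2}$ obeys

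$$q_c\equiv q(r_c)=2/b_c^2,\qquad b_c>3\sqrt3M,\qquad 3M<r_c<b_c, \tag{6}$$

where $r_c>3M$ follows from $W>6M/r$. Outside the photon sphere, $q<2V<2/r^2$.

### The far field

Suppose all couplings below order $n$ vanish. Put $m=3n-3$, $y=q-\nu$ and $E=(4b_c/r)^m$. We claim that

$$0<r^2y\le2E,\qquad 0<f_S-f\le E/3\qquad(r\ge4b_c). \tag{7}$$

The second bound follows from the first, since $f_S-f=\int_r^\infty y\,r\,dr$ and $m\ge6$.

Let $y_0=2E/r^2$. We have $y<y_0$ at $r=4b_c$, and $r^3y\to0$ at infinity. If the first bound failed, $r^3(y-y_0)$ would attain a positive maximum $\eta$ at some $r>4b_c$. At that point $y$ touches $y_0+\eta/r^3$ from below. With $\mu=m+2\ge 8$, this gives

$$\dot q\le\mu q,\qquad \ddot q\le\mu^2q,\qquad \psi-\nu\le y_0/m+\eta/r^3\le y,$$

and hence $P\le3q$. Insert these bounds in (4), written as

$$y=2G+V\big[(\dot q+2P)g\dot q+Pg'\dot q^2+Pg\ddot q\big],\qquad g'=dg/dq .$$

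The term of order $j\ge n$ contributes $B_j=\lambda_jq^{j-1}/(j-1)$ to $B$. Using $q<2/r^2$, $V<1/r^2$ and $\mu\le3j-1$, we find

$$r^2y\le\sum_jB_j\Big\{\tfrac43+(j-1)\big[(3j-5)\mu^2+6\mu\big]\Big\}\le\sum_jB_j\,(j-1)(3j-4)(3j-1)^2 .$$

The last coefficient is $640$ for $j=3$, and it grows by a factor less than $5$ at each step in $j$.

Set $\vartheta=q/q_c<(b_c/r)^2\le1/16$. Since $B_j(q)=\vartheta^{j-1}B_j(q_c)$ and $\sum_jB_j(q_c)<1/2$,

$$r^2y\le320\,\vartheta^2(5\vartheta)^{n-3}. \tag{8}$$

This yields $y/q\le160\,\vartheta\, b_c^2/r^2\le5/8$, so $q\le8\nu/3$. By (6) it follows that $\vartheta<(b_c/r)^3$. Substituting back in (8),

$$r^2y<320\cdot5^{n-3}(b_c/r)^m<2E .$$

This contradicts $y>y_0$ and proves (7).

### Pure theories

Consider now the pure theory of order $n$, and put $\kappa=n-1\ge2$. Then $q^2g=\kappa B$ and $G=qB/(\kappa+1)$. A subscript $+$ denotes a horizon value.

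On the horizon, (4) gives

$$q_+r_+^2=\frac{2(1-2B_+)}{3a-1+2B_+},\qquad \frac{2M}{r_+}=a\,q_+r_+^2,\qquad a=1-\frac{2B_+}{\kappa+1}.$$

At fixed $B_+$ the first two expressions decrease with $a$. Since $1-2B_+/3\le a\le1$,

$$q_+r_+^2\le1-2B_+,\qquad \frac{1-2B_+}{1+B_+}\le\frac{2M}{r_+}\le(1-2B_+)\big(1-\tfrac23B_+\big). \tag{9}$$

For the rest of this section assume $b_c\le6M$. We derive three estimates. The first is

$$B_+<\tfrac18,\qquad r_+<3M. \tag{10}$$

If $B_+\ge1/8$, then (9) gives $q_+r_+^2\le3/4$ and $r_+\ge32M/11$. Integrating $q\le q_+$ gives $V\le\frac38(r_+^{-2}-r^{-2})$, which is less than $0.026/M^2$ for $r\le9M/2$. For larger $r$ we have $V<V_S\le20/(729M^2)$. Both numbers are below $1/(36M^2)$, contradicting $b_c\le6M$. The bound on $r_+$ now follows from (9).

The second estimate concerns $p=\dot q/q$:

$$p>p_0\equiv\frac{3}{2\kappa}\qquad(r\ge r_+). \tag{11}$$

Suppose it fails. As $p\to3$ at infinity, $p$ attains a global minimum that is at most $p_0$. Define

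$$\omega=\frac{\dot U}{U}=\omega_0+\frac{\dot p}{p},\qquad \omega_0=2+p\Big(\kappa-1+\frac qP\Big).$$

Differentiating $h-\nu=D=\omega X$ and eliminating $\nu$ gives

$$3h=(1-2B)qp+q\omega U-X(\dot\omega+\omega^2-\omega). \tag{12}$$

If the minimum is on the horizon, then $X=D=0$ and $\dot p\le0$, so $\omega\le\omega_0$. If it is interior, then $\omega=\omega_0>2$, so $D>X$. Moreover, $\ddot p\ge0$ and $q<P$ give

$$\dot\omega\ge p\,\frac qP\Big(p-2-\frac{pq}{P}\Big)>-\frac{2pq}{P},\qquad \omega^2-\omega>\frac{2pq}{P}.$$

In either case, (12) and (4) imply

$$3h\le(1-2B)qp+\kappa Bp\,P\omega_0,\qquad P\le\bar P\equiv\frac{3h}{1-2B}.$$

Divide the first inequality by $3h=(1-2B)\bar P$, and use $\bar P\ge3q$ and $B/(1-2B)<1/6$. The result is

$$1<\frac p3+\frac{\kappa p}{6}\Big[2+\big(\kappa-\tfrac23\big)p\Big].$$

For $p\le p_0$ the right side is at most $7/8+1/(4\kappa)\le1$. This contradiction proves (11).

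The third estimate separates the photon sphere from the horizon:

$$q_+>(1+p_0)\,q_c,\qquad \frac Vq\ge\frac12-\frac\kappa3\Big(\frac q{q_c}-1\Big)\quad\text{for } q_c\le q\le(1+p_0)q_c. \tag{13}$$

The function $\chi=1-2V/q$ vanishes at $r_c$, is positive inside it, and equals $1$ on the horizon. With $z=q/q_c$ and $N=2/p_0=4\kappa/3$, it obeys

$$\frac{d\chi}{d\ln z}=1-\chi+\frac{2\chi}{p}\le1+(N-1)\chi,\qquad\text{so}\qquad \chi\le\frac{z^{N-1}-1}{N-1}.$$

This upper bound is less than $1$ at $z=1+p_0$ provided $(1+2/N)^{N-1}<N$. The latter holds by inspection for $N=8/3$ and $N=4$. It persists for $N>4$, because the derivative of $\ln N-(N-1)\ln(1+2/N)$ exceeds $(N-4)/[N(N+2)]$. The horizon therefore lies beyond $z=1+p_0$. The upper bound is convex in $z$, so $\chi\le(z-1)/p_0$ on $[1,1+p_0]$. This proves (13).

## III. Black Hole Lensing

Light follows null geodesics. Let $u=1/r$, and let $u(V)$ be the inverse of $V$ outside the photon sphere. A ray with impact parameter $b>b_c$ turns at the radius $r_0<b$ where $V=1/b^2$. Its deflection angle is

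$$\hat\alpha(b)=2\int_0^{1/b^2}\frac{du}{dV}\,\frac{dV}{\sqrt{b^{-2}-V}}-\pi,\qquad \frac{du}{dV}=\frac{u}{2V-q}=\frac1{u(2-W)}. \tag{14}$$

Place the source and observer at radii $r_s$ and $r_o$. Throughout, we consider rays that pass their turning point and have $b<\min(r_s,r_o)$. An image is labelled by the total azimuth $\Phi$ swept by its ray, and theories are compared at equal $r_s$, $r_o$ and $\Phi$.

Putting $u=z/r_0$, the azimuth swept between $r_0$ and $r$ is

$$\int_{r_0/r}^1\Big\{\int_z^1z'\,\big[2-W(r_0/z')\big]\,dz'\Big\}^{-1/2}dz .$$

Since $W$ increases inward, $\Phi(b)$ and $\hat\alpha(b)$ strictly decrease with $b$. Each $\Phi$ thus labels at most one ray.

Introduce the radial action

$$I(b)=\sum_{r_i=r_s,r_o}\int_{r_0}^{r_i}\frac{\sqrt{1-b^2V}}{f}\,dr=\sum_{r_i=r_s,r_o}\int_0^{1/b^2}k(V)\max\{u(V)-1/r_i,\,0\}\,dV, \tag{15}$$

where

$$k(V)=-\frac{d}{dV}\frac{\sqrt{1-b^2V}}{V}=\frac{2-b^2V}{2V^2\sqrt{1-b^2V}}\ge\frac1{V^2}.$$

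The geodesic equations give the usual Hamilton–Jacobi relations $T=b\Phi+I(b)$ for the travel time and $dI/db=-\Phi(b)$. Because $\Phi(b)$ decreases, $I$ is convex, and

$$T(\Phi)=\min_{b}\,\big[b\Phi+I(b)\big]. \tag{16}$$

The time delay of [6,7] differs from $T$ by a flat-space travel time that is the same in all theories.

**Theorem 1.** *For every black hole, $\hat\alpha(b)>\hat\alpha_S(b)$ at all $b>b_c$, and $T>T_S$ for every image. If the couplings below order $n$ vanish and $b\ge10b_c$, then*

$$\hat\alpha-\hat\alpha_S<2\Big(\frac{5b_c}{b}\Big)^{3n-3},\qquad T-T_S<b\Big(\frac{5b_c}{b}\Big)^{3n-3}. \tag{17}$$

*In the second inequality $b$ is the impact parameter of the Schwarzschild ray.*

*Proof.* Compare the two metrics at equal $V$. Since $f<f_S$, we have $u>u_S$, and hence $q>2Mu^3>q_S$. Therefore $du/dV>du_S/dV$, and (14) gives $\hat\alpha>\hat\alpha_S$. Also $I>I_S$ by (15), so (16) gives $T>T_S$.

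For $r\ge8b_c$ we have $Mu<1/41$ and $E\le1/64$. Then (7) gives $f>0.945$ and

$$2-W=2-6Mu-r^2y-2(f_S-f)>1.8 .$$

A ray with $b\ge10b_c$ stays in this region. Along it $u<1.03\sqrt V$, and so $E<\frac13(5b_c\sqrt V)^m$.

Write $u=(1+\xi)u_S$. Equality of the two values of $V$ means $(1+\xi)^2f=f_S(r)+2M(u-u_S)$. It follows that

$$\xi<\frac{f_S-f}{2(f-Mu)}<\frac E5,\qquad r^2(q-q_S)\le2E+6Mu\,\xi<2.03E .$$

Consequently

$$\frac{du/dV}{du_S/dV}=(1+\xi)\Big[1+\frac{r^2(q-q_S)}{2-W}\Big]<1+1.4E,\qquad \frac{du_S}{dV}<\frac{1.1}{2\sqrt V}.$$

Equation (14) now bounds $\hat\alpha-\hat\alpha_S$ by $(1.4)(1.1)(\pi/3)(5b_c/b)^m<2(5b_c/b)^m$.

Likewise $u-u_S<\frac1{14}\sqrt V(5b_c\sqrt V)^m$. Evaluating (16) at the Schwarzschild value of $b$ and putting $z=b\sqrt V$ in (15),

$$T-T_S\le I-I_S\le\frac b7\Big(\frac{5b_c}{b}\Big)^m\int_0^1\frac{z^{m-2}(2-z^2)}{\sqrt{1-z^2}}\,dz .$$

The integral is less than $\pi$, which proves (17). ∎

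The power of $b$ agrees with the formal large-$r$ expansion. That expansion gives $b^{-6}$ in ECG [11]. In EQG the term $-864KM^3/(5r^9)$ in $f$ gives $\hat\alpha-\hat\alpha_S\simeq\frac{24576}{35}KM^3/b^9$.

## IV. Lensing by Black Holes with the Same Shadow

We now compare two theories, labelled 1 and 2, at the same mass.

**Theorem 2.** *Let theory 1 be pure of order $n$. Let theory 2 be any different theory whose couplings below order $n$ vanish. If $b_{c2}\le b_{c1}\le6M$, then*

$$f_1(r)<f_2(r)\qquad\text{for all } r>r_{c2}. \tag{18}$$

*Moreover, every image satisfies*

$$T_1-T_2>\sum_{r_i=r_s,r_o}\int_{b_1}^{r_i}\Big(\frac1{f_1}-\frac1{f_2}\Big)dr>0, \tag{19}$$

*where $b_1$ is its impact parameter in theory 1.*

*Proof.* We show that a failure of (18) forces $\Delta=f_2-f_1$ to have a non-negative maximum further in. We then exclude that maximum, first outside the horizon and then on it.

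Unlabelled quantities belong to black hole 1. The ratio $\rho(s)=g_2(s)/g_1(s)$ is a polynomial with non-negative coefficients. It is thus non-decreasing and convex for $s\ge0$, and it is not identically $1$. Define

$$\delta G(q)=\int_0^q[\rho(s)-1](q-s)\,sg(s)\,ds,\qquad \delta H(q,\psi)=\int_0^q[\rho(s)-1](s+2\psi)\,sg(s)\,ds,$$

$$\sigma=\delta H(q,\psi)+[\rho(q)-1]X .$$

Thus $\sigma$ is the amount by which the right side of (2) changes when $g_1$ is replaced by $g_2$ with $f_1$ held fixed.

**Step 1: the sign of $\sigma$ at extrema of $\Delta$.** At a critical point of $\Delta$ outside both horizons, $q_1=q_2=q$. At that $r$ and $q$, consider

$$\mathcal E(\psi,\zeta)=\frac{\psi-\nu+G_2}{q+2\psi}-B_2-(r^{-2}-\psi)\,g_2\,\zeta,\qquad 0<\psi<r^{-2},\quad \zeta>0 .$$

This function decreases with $\zeta$. It increases with $\psi$, since its first term has derivative $(h_2+2\nu)/(q+2\psi)^2>0$. By (2),

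$$\mathcal E(\psi_2,\dot q_2)=0,\qquad \mathcal E(\psi_1,\dot q_1)=-\sigma/P .$$

Now $\Delta=r^2(\psi_1-\psi_2)$ and $\Delta''=\dot q_1-\dot q_2$. Hence $\sigma\ge0$ at a non-positive local minimum of $\Delta$, and $\sigma\le0$ at a non-negative local maximum.

**Step 2: consequences of a failure of (18).** By (6) and (10), $r_{c2}$ lies outside both horizons. We have $\Delta(r_{c2})\ge0$ because $b_{c2}\le b_{c1}$, and $\Delta\to0$ at infinity. If (18) fails, $\Delta$ therefore has a non-positive local minimum at some $r_a>r_{c2}$.

At that point $q_1=q_2<2V_2\le2V_1$, so $r_a$ is also outside the photon sphere of black hole 1. Thus

$$\sigma(r_a)\ge0,\qquad q(r_a)<q_c. \tag{20}$$

Between the larger of the two horizons and $r_a$, the function $\Delta$ attains a non-negative maximum at some $r_b<r_a$. There are two possibilities.

- **(i)** The point $r_b$ is interior. Then $\sigma(r_b)\le0$.
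- **(ii)** The point $r_b$ is the larger horizon. Since $\Delta(r_b)\ge0$, this is the horizon $r_+$ of black hole 1. There $\psi_2\le\psi_+$, and $\Delta'\le0$ gives $s_0\equiv q_2(r_+)\le q_+$.

In case (ii), the inequalities $X_2\ge0$ and $D_2\ge0$ give

$$A_2(s_0)+2\psi_+B_2(s_0)\le\psi_+-\nu_+=A(q_+)+2\psi_+B(q_+),\qquad h_2(s_0)\ge\nu_+=h(q_+).$$

By (10), on $[s_0,q_+]$ the derivative of $A+2\psi_+B$ is less than $\kappa P_+/(8q_+)$, and that of $h$ exceeds $3/4$. Hence

$$\delta H(s_0,\psi_+)\le\frac{\kappa P_+}{8q_+}(q_+-s_0),\qquad \delta G(s_0)\le-\frac38(q_+-s_0).$$

We also have $s_0\ge h_2(s_0)\ge h(q_+)$. With $\Gamma=\kappa P_+/(3q_+)$, case (ii) therefore implies

$$\delta H(s_0,\psi_+)+\Gamma\,\delta G(s_0)\le0,\qquad s_0>\frac{\kappa+3/4}{\kappa+1}\,q_+. \tag{21}$$

If $\rho(0)\ge1$, then $\rho>1$ for $s>0$, and both (i) and (21) are impossible. So suppose $\rho(0)<1$. Then (20) requires $\rho(q(r_a))>1$, and there is a $q_*<q(r_a)<q_c$ with $\rho(q_*)=1$. By convexity,

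$$\rho(s)-1\ge c\,(s-q_*),\qquad c=\rho'(q_*)>0. \tag{22}$$

**Step 3: case (i) is impossible.** We show that $\sigma>0$ for $r_+<r<r_a$.

The mean of $s$ on $[0,q]$ with weight $(s+2\psi)s^{\kappa-1}$ is at least $\kappa q/(\kappa+1)$. By (22), it follows that $\delta H>0$, and hence $\sigma>0$, whenever $q\ge(1+1/\kappa)q_c$.

It remains to treat $q(r_a)\le q\le(1+1/\kappa)q_c$. Applying (3) to $g_2-g_1$ gives

$$\dot\sigma-2\sigma=2\,\delta G+(\rho-1)D+\rho'\dot qX .$$

In this range $\rho>1$ and $\rho'\ge c$. The mean of $s$ with weight $(q-s)s^{\kappa-1}$ is $\kappa q/(\kappa+2)$. Also $X=\kappa VPBp/q\ge\kappa VBp$. Therefore

$$\dot\sigma-2\sigma\ge\frac{cBq^2}{\kappa}\Big[\frac Vq(\kappa p)^2-\frac{2\kappa}{\kappa+1}\Big(\frac{q_*}{q}-\frac{\kappa}{\kappa+2}\Big)\Big]. \tag{23}$$

Put $w=\max\{0,\kappa(q/q_c-1)\}$, which lies in $[0,1]$. We have $\kappa p>3/2$ by (11). We have $V/q\ge\frac12-\frac w3$, by (13) inside the photon sphere and by $q<2V$ outside it. Finally, $q_*/q\le\kappa/(\kappa+w)$ gives

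$$\frac{2\kappa}{\kappa+1}\Big(\frac{q_*}{q}-\frac{\kappa}{\kappa+2}\Big)\le\frac{2\kappa(2-w)}{(\kappa+1)(\kappa+2)}\le\frac{2-w}{3}.$$

The bracket in (23) is thus at least

$$\frac94\Big(\frac12-\frac w3\Big)-\frac{2-w}{3}=\frac{11-10w}{24}>0 .$$

So $r^2\sigma$ strictly increases inward from $r_a$ through this range. By (20) it is positive, which excludes (i).

**Step 4: case (ii) is impossible.** The left side of the first inequality in (21) is the integral of $\rho-1$ over $[0,s_0]$ against the weight

$$\big[(s_0+2\psi_+)+(\Gamma-1)(s_0-s)\big]\,sg(s).$$

Here $\Gamma>1$, because $P_+\ge3q_+$ by (4). The two terms of the weight give $s$ the mean values $\kappa s_0/(\kappa+1)$ and $\kappa s_0/(\kappa+2)$. The integral of the second term, divided by that of the first, is

$$\frac{(\Gamma-1)s_0}{(\kappa+1)(s_0+2\psi_+)}<\frac{\Gamma q_+}{(\kappa+1)P_+}<\frac13 .$$

The second term therefore carries less than a quarter of the total. Using (21) and then (13), the overall mean satisfies

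$$\bar s>\frac{\kappa(\kappa+7/4)}{(\kappa+1)(\kappa+2)}\,s_0>\frac{\kappa(\kappa+7/4)(\kappa+3/4)}{(\kappa+1)^2(\kappa+2)}\,q_+>\frac{\kappa\,q_+}{\kappa+3/2}>q_c>q_* .$$

The third inequality holds because

$$(\kappa+\tfrac74)(\kappa+\tfrac34)(\kappa+\tfrac32)-(\kappa+1)^2(\kappa+2)=\frac{2\kappa-1}{32}.$$

By (22) the integral of $\rho-1$ is positive, contradicting (21). This proves (18).

**Step 5: travel times.** Since $b_1>b_{c1}\ge b_{c2}$, we may use $b_1$ in the minimum (16) for theory 2. This gives $T_1-T_2\ge I_1(b_1)-I_2(b_1)$.

For impact parameter $b_1$, the turning point in theory 2 lies between $r_{c2}$ and $b_1$. Outside it $V_1<V_2$ by (18), so the turning point in theory 1 lies further in. On the common range, $k\ge V^{-2}$ shows that the radial integrands in (15) differ by at least $1/f_1-1/f_2$. This proves (19). ∎

Fix $M$, a shadow radius $b_c\le6M$, and an image. Let $T_{(n)}$ be the travel time in a pure theory of order $n$ with that shadow. Theorems 1 and 2 have three consequences.

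1. **The curvature order is identifiable.** We have
$$T_{(3)}>T_{(4)}>T_{(5)}>\cdots>T_S. \tag{24}$$
Two pure theories of the same order cannot share this shadow, since (18) would then hold in both directions. So $M$, $b_c$ and one travel time determine both $n$ and $\lambda_n$.

2. **ECG is extremal.** Every theory in the class obeys $T_S<T\le T_{(3)}$, with equality only for ECG.

3. **Low orders can be detected in mixtures.** A travel time $T>T_{(n)}$ requires a nonzero coupling of order below $n$. In particular, a delay longer than the EQG value implies a cubic term, whatever the higher couplings are.

## V. Lensing by Supermassive Black Holes

We first check that the couplings used for Sgr A* in [6,7] lie in the range of Theorem 2. Integrating $q>\nu$ gives $f>2M(1/r_+-1/r)$, and so $b_c^2<27r_+^3/(8M)$. By (9), $B_+\le1/32$ implies $r_+\le2.2M$, and hence $b_c<6M$. Since $q_+<1/(4M^2)$, it suffices that $\lambda_3\le M^4$ in ECG or $K\le\frac52M^6$ in EQG. The values adopted in those papers are $\lambda_3=1.76\times10^{-4}M^4$ and $K=0.221M^6$.

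Following [6,7], take $M=5.94\times10^9$ m, lens distance $D_d=2.43\times10^{20}$ m, and ratio $\mathcal D=0.5$ of lens–source to observer–source distance. The lens equation [1] is

$$\tan\beta=(1-\mathcal D)\tan\theta+\mathcal D\tan(\theta-\hat\alpha),\qquad b=D_d\sin\theta .$$

Here $\theta>0$ is the image position, and the source angle $\beta$ is counted as negative for the secondary image. Since $\hat\alpha$ decreases with $\theta$, the right side has derivative at least $1$. For the small angles involved, it follows that

$$0<\theta-\theta_S<(\hat\alpha-\hat\alpha_S)\big|_{b=D_d\sin\theta_S}.$$

All images in Table I of [7] have $\theta_S\ge0.466''$, that is, $b>9.2\times10^4M$. Assuming only $b_c\le6M$, Eq. (17) gives the following bounds.

| | Shift of primary or secondary image | Change in time delay |
|---|---|---|
| Reported for EQG in [7] | inward, $(1\text{–}7)\times10^{-4}$ arcsec | up to $0.3$ s |
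| Any theory in the class | outward, $<5\times10^{-16}$ arcsec | $<3\times10^{-15}$ s |
| Any theory with $\lambda_3=0$, including EQG | outward, $<2\times10^{-26}$ arcsec | $<10^{-25}$ s |

The weak-field deviations tabulated in [6,7] therefore cannot be properties of black hole solutions of (1).

These small numbers make the primary image a reference clock. What can be measured is the delay between a strongly bent image and the primary image. In the geometry above, the arrival time of the primary image agrees in all these theories to within $3\times10^{-15}$ s. The ordering (24) thus carries over to differential time delays, up to that error.

We close with an estimate of the gap between ECG and EQG. Unlike the theorems, it holds only to first order in the couplings. Let $\delta b=b_c-3\sqrt3M$ and $z=3M/r$. Evaluating the right side of (2) on the Schwarzschild metric and matching the shadows gives

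$$V_S-V_{(3)}=\frac{2\,\delta b}{b_c^3}\,z^8\Big[1+\frac{46}{35}(1-z)\Big],\qquad V_S-V_{(4)}=\frac{2\,\delta b}{b_c^3}\,z^{11}\Big[1+\frac{97}{65}(1-z)\Big].$$

For high-order relativistic images, $b\to b_c$. Then $\sqrt{1-b^2V}=(1-z)\sqrt{1+2z}$ to leading order, so $k\ge b_c^4/[2\sqrt3(1-z)]$. For a distant source and observer, (15) yields

$$T_{(3)}-T_{(4)}\ge2\,\delta b\Big(\frac19+\frac1{10}+\frac1{11}+\frac{46}{315}-\frac{97}{780}\Big)>0.64\,\delta b .$$

The gap is thus of the same order as the enlargement of the shadow. For Sgr A*, this first-order estimate gives more than $0.6$ s for each percent by which the shadow exceeds its GR size.

## VI. Concluding Remarks

We have obtained two lensing results for the exact black holes of GQTG. The shadow radius bounds the weak-field deviations from GR independently of the couplings, which places the primary and secondary images of Sgr A* far out of reach as tests of these theories. At fixed mass and shadow, on the other hand, time delays are strictly ordered by curvature order. ECG and EQG are therefore never degenerate in this range, and rotation is not needed to separate them in principle. In practice relativistic images are very faint, and the mass and shadow would have to be known to a precision comparable with the gap.

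Our results have several limits. Theorem 1 holds for all masses, but we have proved Theorem 2 only for $b_c\le6M$. It orders arrival times, and we make no claim about the ordering of image positions between two GQTGs. We have assumed non-negative couplings, no rotation and minimally coupled light, and we have taken the existence of the solutions from earlier numerical work. We have not addressed their stability, which is a concern outside the effective field theory regime [17,18].

It would be useful to know whether the ordering survives for larger shadows, and for the slowly rotating solutions of [9].
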